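\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
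\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}

\title{Harder's congruences of local origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a newform of weight $2k+j-2$, with $k\geq 3$ and $j\geq 4$ even. Harder predicted that a large prime dividing the Euler factor at $p$ of $L(f,k+j)$ is the modulus of a congruence between $f$ and a cusp form on $\mathrm{GSp}_4$ of weight $(j,k)$, which is allowed to ramify at $p$. For $f$ without complex multiplication we prove this for all but finitely many moduli, and for every $p$ prime to the level and the modulus. Under a sign condition we prove the same over any totally real field, together with a lower bound for the total depth of the congruences.
\end{abstract}

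\maketitle

\section{Introduction}

The prime $691$ in Ramanujan's congruence $\tau(q)\equiv 1+q^{11}$ comes from the value $\zeta(12)/\pi^{12}$. Removing the Euler factor at $p$ from this value introduces the prime divisors of $p^{12}-1$, and the large ones are moduli of congruences with cusp forms of level $p$. Such congruences are said to be of local origin. For elliptic modular forms see \cite{DF}. Fretwell and Roberts \cite{FR} construct them for Hilbert modular forms, and present their result as the $\GL_2$ case of the conjecture of Bergstr\"om and Dummigan \cite{BD} for general reductive groups.

The best known case in higher rank is due to Harder \cite{Ha}. Let $f=\sum a_ne^{2\pi inz}$ be an eigenform of weight $w=2k+j-2$. Harder conjectured that a large prime dividing the algebraic part of $L(f,k+j)$ is the modulus of a congruence
\begin{equation}\label{eq:harder}
\lambda(q)\equiv a_q+q^{k-2}+q^{k+j-1},
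\end{equation}
where the $\lambda(q)$ are the $T(q)$-eigenvalues of a genus $2$ cusp form of weight $\Sym^j\otimes\det^k$. His original example was proved in \cite{ChLa}. There are results under auxiliary hypotheses in \cite{ACIKY,KT}, and a paramodular version is studied in \cite{Fr,DPRT}.

Harder also predicted \eqref{eq:harder} modulo large primes dividing the inverse Euler factor
\[
L_p(f,k+j)^{-1}=p^{-k-j}\,(p^{k+j}+p^{k-3}-a_p),
\]
the cusp form now being allowed to ramify at $p$. This is a case of \cite[Conjecture 4.2]{BD}. It is discussed in \cite[\S 7]{BD}, where numerical evidence is reported for $p=2$. We know of no earlier general existence theorem for these congruences. Our main result is the following.

\begin{thm}\label{thm:Q}
Let $k\geq 3$, let $j\geq 4$ be even, and let $f\in S_w(\Gamma_0(N))$ be a newform of weight $w=2k+j-2$. Let $\lambda$ be a prime of its coefficient field above a prime $l>w+1$ with $l\nmid N$. Suppose that the image of $\bar\rho_{f,\lambda}(1-w/2)$ contains a conjugate of $\GL_2(\F_l)$. If $p\nmid Nl$ is a prime with
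\[
a_p\equiv p^{k+j}+p^{k-3}\pmod\lambda,
\]
then there is a non-CAP cuspidal automorphic representation of $\PGSp_4(\A_\Q)$ of weight $(j,k)$, unramified outside $Np$, which satisfies \eqref{eq:harder} modulo a prime above $\lambda$ for all primes $q\nmid Npl$.
\end{thm}

If $f$ has no complex multiplication, the hypotheses on $\lambda$ exclude only finitely many primes \cite{Ri}, and these do not depend on $p$. In level one we can say more about the cusp form.

\begin{thm}\label{thm:new}
In Theorem \ref{thm:Q} suppose that $N=1$, that $l$ does not divide the numerator of $B_{j+2}$, and that the order of $p$ modulo $l$ divides none of $j$, $j+2$, $j+4$. Then \eqref{eq:harder} is satisfied by a holomorphic Siegel eigenform in $S_{j,k}(\Gamma_0(p))$ of general type. For all $\lambda$ outside a finite set independent of $p$, this form is new at $p$, of local type $\mathrm{IIIa}$.
\end{thm}

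For example, $41$ divides $5^9+5^2-\tau(5)$, so some eigenform in $S_{4,5}(\Gamma_0(5))$ has $\lambda(q)\equiv\tau(q)+q^3+q^8$ modulo a prime above $41$. For the level one form of weight $18$ we have $2^{12}+2^5-a_2=48\cdot 97$, which gives a congruence modulo a prime above $97$ in $S_{4,8}(\Gamma_0(2))$. The hypothesis on the image holds in both cases by \cite{SD}.

Theorem \ref{thm:main} gives the corresponding result over any totally real field. It treats several Euler factors at once and bounds the depth of the congruences from below, but it assumes a sign condition. That condition holds whenever the Hilbert newform is Steinberg or supercuspidal at some prime. It also holds in level one and parallel weight over fields of even degree.

The outline of the proof is that of \cite{FR}: modify an Eisenstein series at $p$ until its constant terms vanish modulo $\lambda$, and lift the result to a cusp form. Harder's Eisenstein series is not holomorphic. Following Ibukiyama \cite{Ib} (see also \cite{Is1}), we replace it by a holomorphic Klingen Eisenstein series of half-integral weight. The constant terms are treated in Section 3.

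The main difficulty has no analogue for $\GL_2$. The Fourier coefficients of this series are not given by simple formulae, and one must show that the modified series is non-zero modulo $\lambda$. We do this in Section 4 without computing any coefficient. If the modified series vanished, a $p$-unit in a CM field would give a symmetry at an auxiliary prime $\q$, and this symmetry would force the Hecke eigenvalue at $\q$ to vanish. The orbit count used here is in the spirit of \cite{TV}. Section 4 also proves the lifting theorem we need, by positivity methods related to those of \cite{LSu,Al}.

The sign condition is needed for the holomorphic Eisenstein series to exist. In Section 5 we remove it over $\Q$ by raising the level of $f$ and then lowering the level of the Siegel form. This requires Mazur's principle for a reducible residual representation. The irreducible case is due to van Hoften \cite{vH} and Wang \cite{Wang}.

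We use Arthur's classification \cite{Ar} and results deduced from it. We do not treat $j=2$, nor primes dividing the complete $L$-value.

\section{Preliminaries}

\subsection{Cusp forms and Galois representations}
We use the following notation.
\begin{itemize}
\item $F$ is a totally real field of degree $d$, with integers $\cO$ and adeles $\A$.
\item $j\geq 4$ is even and $s=(j+1)/2$. For each real place $v$ we fix $k_v\geq 3$ and put $w_v=2k_v+j-2$.
\item $\pi$ is the cuspidal representation of $\mathrm{PGL}_2(\A)$ attached to a Hilbert newform of weight $(w_v)$. It is unramified outside a finite set $\Sigma$ of primes, with unitary Satake parameters $\alpha_\q^{\pm1}$.
\item $l$ is a prime, and we identify $\overline\Q_l$ with $\mathbb C$. We write $\ord$ for the valuation, $R$ for its valuation ring, and $\equiv$ for congruence modulo the maximal ideal of $R$.
\item $\varepsilon$ is the cyclotomic character and $\Fr_\q$ is an arithmetic Frobenius element.
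\end{itemize}
Let $r_\pi$ be the Galois representation of $\pi$, normalised to have determinant $\varepsilon$. Put
\[
r_E=r_\pi\oplus\varepsilon^{-j/2}\oplus\varepsilon^{1+j/2},\qquad e_\q=\alpha_\q+\alpha_\q^{-1}+N\q^{s}+N\q^{-s},
\]
so that $\tr r_E(\Fr_\q)=N\q^{1/2}e_\q$. We assume throughout:
\begin{itemize}
\item[(H)] $l$ is unramified in $F$, prime to $\Sigma$, and larger than $4^d+1$ and every $w_v+1$. The image of $\bar r_\pi$ contains a conjugate of $\SL_2(\F_l)$.
\end{itemize}

\begin{define}
A \emph{cusp form of weight $(j,\mathbf k)$} is a cuspidal representation $\Pi$ of $\PGSp_4(\A)=\SO_5(\A)$ with generic Arthur parameter, whose real components are discrete series of infinitesimal character $((w_v-1)/2,(j+1)/2)$.
\end{define}

The parameter of $\Pi$ is either a cuspidal representation of $\GL_4$ of symplectic type (\emph{general type}) or a sum $\pi_1\boxplus\pi_2$ of distinct cuspidal representations of $\mathrm{PGL}_2$ (\emph{Yoshida type}). Conversely, every such parameter with the right real components comes from a cusp form which is spherical wherever the parameter is unramified. In general type the local components may be chosen freely in their $L$-packets. For these facts see \cite{Ar,GT}.

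There is a semisimple Galois representation $r_\Pi$, compatible with the local Langlands correspondence away from $l$ \cite[\S 3]{Mok}. We normalise it so that $\tr r_\Pi(\Fr_\q)$ is $N\q^{1/2}$ times the trace of the Satake parameter. The \emph{depth} of $\Pi$ is
\[
\operatorname{dep}(\Pi)=\min_{g\in\Gal(\bar F/F)}\ord\bigl(\tr r_\Pi(g)-\tr r_E(g)\bigr).
\]
Since $l>4$, the depth is positive exactly when the semisimple reductions $\bar r_\Pi$ and $\bar r_E$ are isomorphic. For $F=\Q$ this is the congruence \eqref{eq:harder} at all unramified $q\neq l$.

\begin{lem}\label{lem:cheb}
Let $L/F$ be a finite solvable Galois extension and $g\in\Gal(L/F)$. There are infinitely many $\q$ with Frobenius class that of $g$ and with $e_\q\in R^\times$.
\end{lem}

\begin{proof}
We may assume $\mu_l\subset L$. As $\SL_2(\F_l)$ is perfect, it lies in $\bar r_\pi(\Gal(\bar F/L))$. Lift $g$ to $\Gal(\bar F/F)$. The function $h\mapsto\tr(\bar r_\pi(g)h)$ on $\SL_2(\F_l)$ is odd and not identically zero, so it is not constant. Hence $\tr\bar r_E$ does not vanish identically on $g\Gal(\bar F/L)$. Now apply the Chebotarev density theorem.
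\end{proof}

\begin{lem}\label{lem:cap}
Consider a discrete Arthur parameter for $\SO_5$ with the infinitesimal character above. If its Satake traces are congruent to $e_\q$ for almost all $\q$, then it is generic.
\end{lem}

\begin{proof}
A summand $\chi\boxtimes S_2$ or $\chi\boxtimes S_4$, with $\chi^2=1$, would contribute $1/2$ to the infinitesimal character. The only other non-generic parameters are $\rho\boxtimes S_2$ with $\rho$ dihedral. Their Satake traces vanish at the primes inert in a quadratic extension, contrary to Lemma \ref{lem:cheb}.
\end{proof}

\subsection{Metaplectic groups}
Let $\psi_0$ be the character of $F\backslash\A$ with real components $e^{2\pi ix}$. Put $\psi=\psi_0$ if $4\mid j$, and $\psi=\psi_0^{-1}$ otherwise. Let $\chi_\psi$ be the genuine character of the double cover of $\GL_1$ that occurs in the Weil representation $\omega_\psi$. We use it to normalise parabolic induction and $L$-parameters.

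Let $P$ and $Q$ be the Siegel and Klingen parabolic subgroups of $\mathrm{Sp}_4$. Write $m(a)=\diag(a,{}^ta^{-1})$ for $a\in\GL_2$, and $n(b)$ for the unipotent element of $P$ attached to a symmetric matrix $b$. The cover $\Mp_4$ splits uniquely over the $n(b)$ and over $m(\SL_2)$, and we use these splittings silently. We write $I(x)$ and $I(x_1,x_2)$ for the unramified principal series of $\Mp_2(F_\q)$ and $\Mp_4(F_\q)$ whose inducing characters take the given values on a uniformiser $\varpi$.

For $\q\nmid2$ let $K_\q\subset \Mp_4(F_\q)$ be the lift of the stabiliser of the standard lattice that is self-dual for $\psi_0$. We need three known results.
\begin{itemize}
\item[(M1)] (Waldspurger \cite{Wa}.) The packet on $\Mp_2(F_v)$ attached to $\pi_v$ is $\{\sigma_v^+,\sigma_v^-\}$ if $\pi_v$ is a discrete series, and $\{\sigma_v^+\}$ otherwise. For $\q\notin\Sigma$ we have $\sigma_\q^+=I(\alpha_\q)$. At a real place, the member with sign $(-1)^{j/2}$ is holomorphic of weight $(w_v+1)/2$. The product $\bigotimes\sigma_v^{\epsilon_v}$ is cuspidal automorphic if $\prod\epsilon_v=\epsilon(1/2,\pi)$.
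\item[(M2)] (Gan--Ichino \cite{GI1,GI2}.) An irreducible genuine cuspidal representation of $\Mp_4(\A)$ has a discrete Arthur parameter for $\SO_5$, with the same infinitesimal character and almost all the same Satake parameters. If this parameter is generic, it gives the $L$-parameter at every place.
\item[(M3)] A representation with a $K_\q$-fixed vector has unramified $L$-parameter if it is irreducible. For $\q\mid2$ there is an irreducible representation $\tau_\q$ of the cover of a hyperspecial subgroup which occurs in every $I(x_1,x_2)$, and every irreducible representation containing $\tau_\q$ has unramified $L$-parameter. This follows from the Hecke algebra isomorphism of \cite{TW}, which preserves $L$-parameters by \cite{CL}. For $\Q_2$ see also \cite{Is1}.
\end{itemize}

For $\q\nmid 2$ let $t_\q$ be a lift of $m(\diag(\varpi,1))$, and put
\[
T_\q=\chi_\psi(t_\q)^{-1}\sum_{g\in K_\q t_\q K_\q/K_\q}g .
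\]
With $q=N\q$, this operator acts on the spherical vector of $I(x_1,x_2)$ by
\begin{equation}\label{eq:satake}
q^2(x_1+x_1^{-1}+x_2+x_2^{-1}).
\end{equation}
Indeed, the Satake isomorphism gives \eqref{eq:satake} up to an additive constant. To see that the constant is zero, evaluate on $\omega_\psi$. There the parameters are $(q^{3/2},q^{1/2})$, and each of the $q+q^2+q^3+q^4$ cosets contributes $q^{-1/2}$ to the spherical matrix coefficient.

\subsection{Klingen Eisenstein series}
Let $\varrho=\bigotimes_v\Sym^{k_v-3}$, with the lattice spanned by monomials. Let $\mathcal M$ be the space of genuine holomorphic automorphic forms on $\Mp_4(\A)$ of weight $\varrho\otimes\det^{(j+5)/2}$ which are fixed by $K_\q$ for all $\q\mid l$. The group $\mathcal G=\Mp_4(\A_f^l)$ acts on $\mathcal M$.

For $\Phi\in\mathcal M$ and $g\in\Mp_4(\A_f)$, let $a_\Phi(T,g)$ be the Fourier coefficients of the classical form attached to $g\Phi$. They are indexed by totally positive semidefinite symmetric matrices $T$ over $F$. For $b$ symmetric over $\A_f$ and $\gamma\in\SL_2(F)$ we have
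\begin{align}
a_\Phi(T,n(b)g)&=\psi_0(\tr Tb)\,a_\Phi(T,g),\label{eq:n}\\
a_\Phi(T,m(\gamma)_f\,g)&=\varrho({}^t\gamma^{-1})\,a_\Phi({}^t\gamma T\gamma,g).\label{eq:m}
\end{align}

Our sign condition is:
\begin{itemize}
\item[(S)] $\pi$ is a discrete series at some finite place, or $\epsilon(1/2,\pi)=(-1)^{dj/2}$.
\end{itemize}
Assume (S). By (M1) there is a holomorphic cuspidal representation $\sigma$ of $\Mp_2(\A)$, of weight $((w_v+1)/2)$, with $\sigma_\q=I(\alpha_\q)$ for $\q\notin\Sigma$. Let
\[
I=\operatorname{Ind}_{Q}^{\Mp_4(\A_f)}\bigl(\chi_\psi|\cdot|^s\otimes\sigma_f\bigr).
\]
By our choice of $\psi$, the real components of $\chi_\psi$ match the weights congruent to $(j+5)/2$ modulo $2$. Also $(w_v+1)/2=(j+5)/2+(k_v-3)$. So the induced representations at the real places contain the usual holomorphic section of weight $\varrho\otimes\det^{(j+5)/2}$.

Each $\phi\in I$ that is spherical above $l$ therefore gives a Klingen Eisenstein series $E(\phi)\in\mathcal M$. It converges absolutely because $s>2$. The map $E$ is $\mathcal G$-equivariant, and the Siegel operator recovers $\phi$:
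\begin{equation}\label{eq:const}
a_{E(\phi)}(\diag(0,t),g)=c_t(\phi(g))\,v_0 .
\end{equation}
Here $c_t$ is the $t$-th Fourier coefficient on $\sigma_f$ and $v_0$ is an extremal monomial. In particular $E$ is injective. By \eqref{eq:satake}, for almost all $\q$,
\begin{equation}\label{eq:eigen}
T_\q E(\phi)=N\q^2e_\q\,E(\phi).
\end{equation}

\section{Constant term formulae}

For any function $\phi:\mathcal G\to\sigma_f$ put $\ord_\partial\phi=\inf_{t,g}\ord c_t(\phi(g))$. This is invariant under right translation. Every singular $T$ is equivalent to some $\diag(0,t)$ under $\SL_2(\cO_{(l)})$. So by \eqref{eq:m} and \eqref{eq:const},
\begin{equation}\label{eq:bdry}
\ord_\partial\phi=\inf\{\ord a_{E(\phi)}(T,g):\det T=0,\ g\in\mathcal G\}\qquad(\phi\in I).
\end{equation}

Let $\p\notin\Sigma$ be prime to $l$. The inverse Euler factor of $L(s+1,\pi)$ at $\p$ is the product of the two numbers $1-\alpha_\p^{\pm1}N\p^{-s-1}$. Suppose that one of them has positive valuation, and label the Satake parameters so that
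\begin{equation}\label{eq:np}
n_\p=\ord(1-\alpha_\p^{-1}N\p^{-s-1})>0 .
\end{equation}
Say that $T$ is \emph{split at $\p$} if $-\det T$ is a non-zero square in $F_\p$. Put $\SO(T)=\{t\in\SL_2:{}^ttTt=T\}$.

\begin{prop}\label{prop:const}
There is a non-zero $\phi_\p\in I_\p$ such that the following holds for every $\phi=\phi_\p\otimes\phi^\p$ spherical above $l$, and every $g\in\mathcal G$ that is trivial at $\p$.
\begin{enumerate}
\item If $a_{E(\phi)}(T,g)\neq0$, then $T$ is split at $\p$.
\item For every $T$ split at $\p$ and every $t\in\SO(T)(F_\p)$ there is $\mu\in R[\Mp_4(F_\p)]$, independent of $g$, such that $\ord_\partial(\mu\phi)\geq\ord_\partial\phi+n_\p$ and
\[
a_{E(\mu\phi)}(T,g)=a_{E(\phi)}(T,m(t)g)-a_{E(\phi)}(T,g).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Put $x=N\p^{-s}$ and $x'=N\p\cdot\alpha_\p$. Then $I_\p=I(x,\alpha_\p)$ and $\ord(1-x/x')=n_\p$. Since $x'/\alpha_\p=N\p$, the representation $I(x',\alpha_\p)$ contains a representation $J$ induced from a character of the cover of $P$.

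Let $T_0=\varpi^{-e}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ with $e$ large, and let $w_0$ lift the Weyl element of the open cell of $P$. Let $\phi'_\p\in J$ be supported on the open cell, with $\phi'_\p(w_0n(b))$ equal to $\psi_0(\tr T_0b)$ for integral $b$ and to $0$ otherwise. Regard both principal series as induced from $\sigma_\p$ via $Q$. Let $\phi_\p\in I(x,\alpha_\p)$ have the same restriction as $\phi'_\p$ to the cover of $\mathrm{Sp}_4(\cO_\p)$.

For integral $b$ we have $n(b)\phi_\p=\psi_0(\tr T_0b)\phi_\p$. By \eqref{eq:n}, a non-zero coefficient can only occur when $T-T_0$ lies in a fixed $\cO_\p$-lattice. For large $e$ all such $T$ are split at $\p$. This proves (1).

For a lattice $U$ of symmetric matrices over $F_\p$, put
\[
\mu=\frac1{\operatorname{vol}U}\int_U\psi_0(-\tr Tb)\,n(b)\,(m(t)-1)\,db .
\]
On $\phi_\p$ and $\phi'_\p$ this is a finite sum with coefficients in $R$, because $\p\nmid l$. The formula for the Fourier coefficient follows from \eqref{eq:n}.

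The function $(m(t)-1)\phi'_\p$ is supported on the open cell. There it is given by the compactly supported function
\[
b\longmapsto\phi'_\p(w_0n(t^{-1}b\,{}^tt^{-1}))-\phi'_\p(w_0n(b)).
\]
Since $t\in\SO(T)$, the Fourier transform of this function vanishes at $T$. Choose $U$ to contain its support. Then $\mu\phi'_\p=0$.

Put $\phi'=\phi'_\p\otimes\phi^\p$. By the Iwasawa decomposition, $\phi'(h)$ is $\phi(h)$ times an integral power of $x/x'$ for each $h\in\mathcal G$. So $\ord_\partial(\phi-\phi')\geq\ord_\partial\phi+n_\p$. As $\mu\phi=\mu(\phi-\phi')$, this proves (2).
\end{proof}

\section{Mod $l$ Hilbert--Siegel modular forms}

\subsection{Integral structures and lifting}

\begin{prop}\label{prop:lift}
Let $\Phi\in\mathcal M$ be non-zero.
\begin{enumerate}
\item The number $\ord\Phi=\min_T\ord a_\Phi(T,g)$ exists and is independent of $g\in\mathcal G$.
\item Suppose that $\ord\Phi=0$, and that $\ord a_\Phi(T,g)\geq n>0$ for all singular $T$ and all $g\in\mathcal G$. Then there is a cuspidal $\Psi\in\mathcal M$ with $\ord(\Phi-\Psi)\geq n$. It can be taken to be fixed by every $K_\q$, $\q\nmid2$, that fixes $\Phi$.
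\end{enumerate}
\end{prop}

We first set up the geometry. Choose a neat level fixing $\Phi$ and the theta series
\[
\theta(Z)=\sum_{x\in\cO^2}\exp\Bigl(2\pi i\sum_v{}^tx_vZ_vx_v\Bigr).
\]
We take it to be $K_\q$ at each odd $\q$ where $K_\q$ fixes $\Phi$. We take it so small above $2$ that its splitting agrees with the canonical one on unipotent elements.

Let $X$ be a smooth projective toroidal compactification of the connected Hilbert--Siegel variety of this level, over a large discrete valuation ring $\cO_\lambda\subset R$. Let $D$ be its boundary, a divisor with simple normal crossings. Let $\cE=\bigoplus_v\cE_v$ be the Hodge bundle and $\omega=\det\cE$. We use the following facts from \cite{Lan,LSu}.
\begin{itemize}
\item The special fibre $\bar X$ is geometrically irreducible, and the $q$-expansion principle holds at each zero-dimensional cusp.
\item The canonical bundle is $\omega^3(-D)$.
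\item The bundle $\omega$ is nef, and $\omega^a(-D')$ is ample for some $a>0$ and some effective $D'$ with support $D$.
\end{itemize}

The section $\theta^2$ of $\omega$ is non-zero on $\bar X$. Its divisor has the form $2\Theta$. In the interior this is clear. Along $D$ it holds because, by our choice of level, the expansion of $\theta$ at each cusp is a power series in the local coordinates. Write $\omega^{1/2}=\cO_X(\Theta)$ and
\[
\cV=\bigotimes_v\Sym^{k_v-3}\cE_v\otimes\omega^{(j+5)/2}.
\]
Division by $\theta$ identifies the forms in $\mathcal M$ of our level with $H^0(X,\cV)\otimes\mathbb C$, and the cusp forms with $H^0(X,\cV(-D))\otimes\mathbb C$. At a cusp, the expansion of $\theta$ is a local equation for $\Theta$. So the local expansion of a section is the Fourier series of the corresponding form.

\begin{lem}\label{lem:van}
We have $H^i(\bar X,\cV(-D))=0$ for $i>0$.
\end{lem}

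\begin{proof}
Let $C$ be a smooth projective curve mapping to $\bar X$. For a vector bundle $\mathcal F$ on $C$, let $\nu(\mathcal F)\leq0$ be the least degree of a quotient bundle, the zero quotient included. The logarithmic de Rham bundle $\mathcal H$ has Hodge and conjugate filtrations \cite[\S 6]{GK}:
\[
0\to\cE\to\mathcal H\to\cE^\vee\to0,\qquad 0\to(\cE^\vee)^{(l)}\to\mathcal H\to\cE^{(l)}\to0 .
\]
The first gives $\nu(\mathcal H)\geq\nu(\cE)+\nu(\cE^\vee)=2\nu(\cE)-\deg\omega$. The second gives $\nu(\mathcal H)\leq l\,\nu(\cE)$. Hence
\begin{equation}\label{eq:slope}
\nu(\cE)\geq-\deg\omega/(l-2).
\end{equation}

Let $Z\to\bar X$ be the fibre product of the projective bundles of rank one quotients of the $\cE_v$. In additive notation put
\[
H=\sum_v(k_v-1)\cO_v(1),\qquad L=H+\tfrac{j-3}{2}\,\omega .
\]
The canonical class of $Z$ is $K_Z=4\omega-D-2\sum_v\cO_v(1)$. So $K_Z+L$ has direct image $\cV(-D)$ on $\bar X$, and no higher direct images.

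Let $c=(\max k_v-1)/(l-2)$. Then $c<1/2\leq(j-3)/2$. Given a curve in $Z$, apply \eqref{eq:slope} to the sum of those $\cO_v(1)$ which have negative degree on it. This shows that $H+c\omega$ is nef.

As $H$ is relatively ample, we may scale $a$ and $D'$ so that $A=H+a\omega-D'$ is ample. For small rational $\epsilon>0$,
\[
L-\epsilon D'=(1-\epsilon)(H+c\omega)+\epsilon A+c'\omega\qquad\text{with }c'>0 .
\]
So $L-\epsilon D'$ is ample, its fractional part is supported on $D$, and its round-up is $L$. The pair $(Z,D)$ lifts to the Witt vectors, and $\dim Z=4d<l$. Under these conditions the logarithmic Kodaira vanishing theorem \cite[Corollary 3.8]{Hara} gives $H^i(Z,K_Z+L)=0$ for $i>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lift}]
By strong approximation, the series with coefficients $a_\Phi(T,g)$, for $g\in\mathcal G$, are up to roots of unity the expansions of the translates of $\Phi$ by $l$-integral elements of $\mathrm{Sp}_4(F)$. Such elements represent all the zero-dimensional cusps. By the $q$-expansion principle, the least valuation of a coefficient at any cusp is the order of vanishing of $\Phi$ along $\bar X$. This proves (1).

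For (2), let $\mathfrak a\subset\cO_\lambda$ be the ideal of elements of valuation at least $n$. Every component of $D$ meets the chart of some zero-dimensional cusp. On such a chart the terms with $T$ positive definite vanish along $D$. So $\Phi$ modulo $\mathfrak a$ is a section of $\cV(-D)$. By Lemma \ref{lem:van} and Nakayama's lemma, $H^1(X,\cV(-D))=0$. The section therefore lifts.
\end{proof}

\subsection{Non-vanishing}
The next result shows that the operator of Proposition \ref{prop:const} can be chosen so that it does not kill the Eisenstein series modulo $l$.

\begin{prop}\label{prop:key}
Let $\Phi\in\mathcal M$ satisfy $\ord\Phi=0$ and $T_\q\Phi=N\q^2e_\q\Phi$ for almost all $\q$. Let $\p\nmid l$, and let $T$ be split at $\p$ with $a_\Phi(T,1)\not\equiv0$. Then there exist $t\in\SO(T)(F_\p)$ and $g\in\mathcal G$, trivial at $\p$, such that
\[
a_\Phi(T,m(t)g)\not\equiv a_\Phi(T,g).
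\]
\end{prop}

\begin{proof}
As $T$ is totally positive definite, $F'=F(\sqrt{-\det T})$ is a CM field, and $\SO(T)$ is its group of elements of norm one. Write $\p=\mathfrak P\bar{\mathfrak P}$ in $F'$. Choose $\gamma\in\SO(T)(F)$ with divisor $\mathfrak P^h\bar{\mathfrak P}^{-h}$ for some $h>0$.

At each finite place other than $\p$, the element $\gamma$ lies in a compact subgroup. After replacing $\gamma$ by a power, we may therefore assume that $m(\gamma)_\q$ fixes $\Phi$ for all $\q\neq\p$, and that the matrix $\gamma$ is $l$-integral and congruent to $1$ modulo $l$. We take $t=\gamma_\p$.

\smallskip
\emph{Choice of an auxiliary prime.} Choose $e$ with $l^e\nmid h$. Put $L_0=F'(\mu_{l^e})$ and $L=L_0(\gamma^{1/l^e})$. The extension $L/F$ is Galois and solvable. Since $\mathfrak P$ is unramified in $L_0$, there is an element $\tau\neq1$ in $\Gal(L/L_0)$. A complex conjugation $c$ inverts both $\gamma$ and $\mu_{l^e}$, so it commutes with $\tau$.

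By Lemma \ref{lem:cheb} there is a prime $\q$, outside any given finite set, with Frobenius $c\tau$ and with $e_\q\in R^\times$. It is inert in $F'$. The square of its Frobenius is $\tau^2\neq1$, so $\gamma$ is not an $l^e$-th power in the residue field of $F'$ at $\q$. Hence the order of $\gamma$ modulo $\q$ is divisible by $l$.

\smallskip
\emph{Counting orbits.} Suppose that $a_\Phi(T,m(t)g)\equiv a_\Phi(T,g)$ for all $g\in\Mp_4(F_\q)$. Then \eqref{eq:m} gives, for such $g$,
\[
a_\Phi(T,m(\gamma)_\q\,g)\equiv a_\Phi(T,m(\gamma)_\p\,m(\gamma)_\q\,g)=a_\Phi(T,m(\gamma)_f\,g)\equiv a_\Phi(T,g).
\]
So the reduction of $a_\Phi(T,\cdot)$ is constant on the orbits of $m(\gamma)_\q\in K_\q$ in $K_\q t_\q K_\q/K_\q$.

Let $\Lambda$ be the lattice stabilised by $K_\q$. Sending $gK_\q$ to the image of $\varpi g\Lambda$ in $\Lambda/\varpi\Lambda$ gives a $K_\q$-equivariant map from this coset space to the set of lines in $\Lambda/\varpi\Lambda$. The eigenvalues of $m(\gamma)^i$ are $\gamma^{\pm i}$. If $m(\gamma)^i$ fixes a line, they lie in $\cO/\q$. Having norm one, they are then $\pm1$, and so $l\mid i$.

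Thus every orbit has size divisible by $l$, and
\[
N\q^2e_\q\,a_\Phi(T,1)=a_{T_\q\Phi}(T,1)\equiv0 .
\]
This contradicts the choice of $\q$.
\end{proof}

\section{Local origin congruences}

\begin{thm}\label{thm:main}
Assume \textup{(H)} and \textup{(S)}. Let $\mathcal P$ be a non-empty finite set of primes, outside $\Sigma$ and prime to $l$, each satisfying \eqref{eq:np}. Then there are cusp forms $\Pi_1,\dots,\Pi_m$ of weight $(j,\mathbf k)$, unramified outside $\Sigma\cup\mathcal P$, with distinct Galois representations and positive depths, such that
\[
\sum_{i=1}^m\operatorname{dep}(\Pi_i)\geq\sum_{\p\in\mathcal P}n_\p .
\]
In particular $m\geq1$, and $\bar r_{\Pi_i}\cong\bar r_\pi\oplus\bar\varepsilon^{-j/2}\oplus\bar\varepsilon^{1+j/2}$ for every $i$.
\end{thm}

\begin{proof}
Choose a non-zero pure tensor $\phi\in I$ as follows. At $\p\in\mathcal P$ take the vector of Proposition \ref{prop:const}. Outside $\Sigma\cup\mathcal P$ take a spherical vector at the odd primes and a $\tau_\q$-isotypic vector at the primes above $2$. Scale $\phi$ so that $\ord E(\phi)=0$. Then $\ord_\partial\phi\geq0$ by \eqref{eq:bdry}.

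Let $\p\in\mathcal P$. By Proposition \ref{prop:lift}(1) some coefficient $a_{E(\phi)}(T,1)$ has non-zero reduction. This $T$ is split at $\p$. Take $t$ from Proposition \ref{prop:key}, which applies by \eqref{eq:eigen}, and take $\mu$ from Proposition \ref{prop:const}(2). Then
\[
\ord E(\mu\phi)=0,\qquad\ord_\partial(\mu\phi)\geq\ord_\partial\phi+n_\p .
\]
Only the component at $\p$ has changed, so we may repeat this at each prime of $\mathcal P$. We obtain an Eisenstein series $\Phi$ with $\ord\Phi=0$, all of whose singular coefficients have valuation at least $n=\sum n_\p$.

Proposition \ref{prop:lift}(2) gives a cuspidal $\Psi$ with $\ord(\Phi-\Psi)\geq n$, spherical at the odd primes outside $\Sigma\cup\mathcal P$. For $\q\mid2$ we have $l\nmid 2(N\q^4-1)$ by (H), so the projector to the $\tau_\q$-isotypic part is defined over $R$. Applying these projectors, we may assume that $\Psi$ is $\tau_\q$-isotypic at each $\q\mid 2$ outside $\Sigma\cup\mathcal P$.

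Decompose $\Psi$ in the cuspidal spectrum. It involves finitely many distinct systems of eigenvalues $c_{i,\q}$ for the $T_\q$, where $\q$ runs outside a fixed finite set. These lie in $R$, because $T_\q$ does not decrease $\ord$. For any choice of primes $\q_i$, the operator $\prod_i(T_{\q_i}-c_{i,\q_i})$ kills $\Psi$. Comparing with $\Phi$ gives
\begin{equation}\label{eq:sum}
\sum_i\ord\bigl(N\q_i^2e_{\q_i}-c_{i,\q_i}\bigr)\geq n .
\end{equation}

If the $i$-th term vanishes for some $\q_i$, choose that prime. Otherwise the Arthur parameter given by (M2) is generic, by \eqref{eq:satake} and Lemma \ref{lem:cap}. By (M2) and (M3) it is unramified outside $\Sigma\cup\mathcal P$. It therefore comes from a cusp form $\Pi_i$ of weight $(j,\mathbf k)$ unramified outside this set. By the Chebotarev density theorem we can choose $\q_i$ so that the $i$-th term equals $\operatorname{dep}(\Pi_i)$. The theorem now follows from \eqref{eq:sum}.
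\end{proof}

\noindent\textbf{Remark:} If $\alpha_\p^2\not\equiv1$, then $n_\p$ is the valuation of the whole inverse Euler factor at $\p$. When this holds for all $\p\in\mathcal P$, the bound is the valuation of $L^{\mathcal P}(s+1,\pi)/L(s+1,\pi)$.

\subsection{Removing the sign condition}
We now prove Theorem \ref{thm:Q}. Let $F=\Q$ and let $\pi$ correspond to $f$. Then (H) holds, and the hypothesis on $a_p$ gives \eqref{eq:np}.

Choose a prime $q\nmid2Npl$ which is a primitive root modulo $l$ and for which $\bar r_\pi(\Fr_q)$ has eigenvalues $1$ and $q$. The eigenvalues of $\bar r_E(\Fr_q)$ are then
\begin{equation}\label{eq:evs}
1,\quad q,\quad q^{-j/2},\quad q^{1+j/2}.
\end{equation}
They are distinct, and only the first two have ratio $q$, because $4\leq j<l-5$.

Let $\mathcal C$ be the set of cusp forms of weight $(j,k)$ that are unramified outside $Npq$ and have positive depth. By \cite{DT}, the form $f$ is congruent to a newform of weight $w$ and trivial character which is unramified outside $Nq$ and special at $q$. This newform satisfies (S), so $\mathcal C\neq\emptyset$ by Theorem \ref{thm:main}.

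We must show that some member of $\mathcal C$ is unramified at $q$. Suppose, for the rest of this subsection, that none is.

\begin{lem}\label{lem:C}
Every $\Pi\in\mathcal C$ is of general type. Inertia at $q$ acts unipotently on $r_\Pi$, with monodromy of rank one.
\end{lem}

\begin{proof}
The eigenvalues of inertia are roots of unity of $l$-power order, and they are permuted by the $q$-th power map. As $q$ has order greater than $4$ modulo $l$, they equal $1$. The monodromy is non-zero by assumption, and has rank at most one by \eqref{eq:evs}.

Suppose that $\Pi$ has parameter $\pi_1\boxplus\pi_2$, with $\bar r_{\pi_1}=\bar r_\pi$. Then $\pi_2$ is unramified at $q$, by \eqref{eq:evs}. Its weight is $w$ or $j+2$. If it were $w$, Fontaine--Laffaille theory would give $k-2\equiv0$ or $k+j-1\equiv0$ modulo $l-1$, which is false. So $\pi\boxplus\pi_2$ is the parameter of a member of $\mathcal C$ unramified at $q$, a contradiction.
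\end{proof}

Let $V$ be the $\cO_\lambda$-local system attached to the representation of $\PGSp_4$ of highest weight $(j+k-3,k-3)$. It is self-dual, since $l>w$. Fix a neat level away from $q$, hyperspecial outside $Np$, under which some member of $\mathcal C$ has invariants. From now on $X$ and $Y$ denote the geometric special fibres at $q$ of the open Siegel threefolds with hyperspecial and paramodular level at $q$. Let $Y_\eta$ be the geometric generic fibre of the second. We omit Tate twists.

Let $\m$ be the maximal ideal attached to $\bar r_E$ in the Hecke algebra away from $Npql$. It is self-dual. An automorphic representation contributing at $\m$ has central character of $l$-power order. We remove this character by a twist, which is residually trivial and unramified outside $Np$.

There are primes $v$, primitive roots modulo $l$, for which $\bar r_\pi(\Fr_v)$ has no eigenvalue in $\F_l$. No two eigenvalues of $\bar r_E(\Fr_v)$ then have ratio $v$. For such an ideal, and $l>4$, the cohomology of a Siegel threefold with coefficients $\overline\F_l$ vanishes below the middle degree \cite[Theorem 1.5]{YZ}. By the Hochschild--Serre spectral sequence, duality and \cite{LSt}, we get
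\begin{equation}\label{eq:H4}
H^4_c(X,V)_\m=0 .
\end{equation}

By \cite{Yu}, the paramodular model is regular, and $Y$ is smooth outside a finite set $\mathcal X$ of ordinary double points. These are the points where the kernel of the polarisation is the group scheme $\boldsymbol\alpha_q^2$. Put $M=\bigoplus_{x\in\mathcal X}V_x$. Nearby cycles compute the cohomology of $Y_\eta$ by \cite{LSt}. So, as in \cite{vH}, there is an exact sequence
\[
H^3_c(Y_\eta,V)\xrightarrow{\ \beta\ }M\longrightarrow H^4_c(Y,V),
\]
whose second map factors through cohomology with supports in $\mathcal X$. The next lemma is closely related to the vanishing of component groups in \cite{vH,Wang}. We give a direct proof in our setting.

\begin{lem}\label{lem:surj}
The map $\beta$ is surjective after localisation at $\m$.
\end{lem}

\begin{proof}
\emph{A resolution of $Y$.} Let $\widetilde Y$ classify pairs $(A,H)$, with $A$ in $X$ and $H\subset A$ a subgroup of order $q$ killed by Frobenius. Let $\pr:\widetilde Y\to X$ be the projection. Put $\cL=\Lie H$ and $\cQ=\Lie A/\cL$.

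Inside the bundle of lines in $\Lie A$, the variety $\widetilde Y$ is the zero locus of the map $\cL^q\to\cQ$ induced by the Hasse--Witt operator. It is a smooth threefold. Indeed, where that operator is non-zero on $\cL^q$, the equation has non-zero derivative along the fibre. Elsewhere it has non-zero derivative along $X$, by the Kodaira--Spencer isomorphism. Its class is $c_1(\cQ)-q\,c_1(\cL)$, and therefore
\begin{equation}\label{eq:push}
\deg\pr=q+1,\qquad\pr_*c_1(\cL)=q\,c_1(\Lie A).
\end{equation}

The map $\rho:\widetilde Y\to Y$, $(A,H)\mapsto A/H$, is proper. By Cartier duality, its fibre over $A'$ consists of the non-multiplicative subgroups of order $q$ in the kernel of the dual polarisation. Over $Y^\circ=Y\smallsetminus\mathcal X$ there is exactly one such subgroup. Over $x\in\mathcal X$ they form a rational curve $C_x$. It follows that
\[
H^4_c(Y^\circ)=H^4_c(Y)=H^4_c(\widetilde Y),\qquad H^4_W(Y)=H^4_{\rho^{-1}W}(\widetilde Y)
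\]
for every closed $W\subset Y$. It therefore suffices to show that the cycle class map $C:M\to H^4_c(\widetilde Y,V)$ of the curves $C_x$ vanishes on $M_\m$.

\smallskip
\emph{Supersingular curves.} The curves $\pr(C_x)$ are the components of the supersingular locus of $X$. Over each superspecial point $y\in X$ lies the curve $B_y=\mathbb P(\Lie A_y)$. Over any other supersingular point the fibre of $\pr$ is a single point. Write $x\sim y$ if $C_x$ meets $B_y$.

Each $x$ has $q^2+1$ neighbours and each $y$ has $q+1$. The incidence graph is uniformised by the Bruhat--Tits tree of the inner form $G'$ of $\mathrm{GSp}_4$ ramified at $q$ and $\infty$; see \cite{KO} and \cite[\S 5]{vH}. In particular $M$ is a space of algebraic modular forms on $G'$.

The degrees of $(\cL,\cQ)$ on $B_y$ are $(-1,1)$. On $C_x$ the surface $A$ is the quotient of a constant surface by the tautological $\boldsymbol\alpha_q\subset\boldsymbol\alpha_q^2$, and $H=\boldsymbol\alpha_q^2/\boldsymbol\alpha_q$. So the degrees on $C_x$ are $(1,-q)$.

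Let $u$ be the Atkin--Lehner automorphism of $Y$, which replaces a surface by its dual. It acts on the incidence graph and on $V$, and it commutes with the Hecke operators. We claim that, in cohomology with supports in these curves,
\begin{gather}
\pr^*\pr_*[C_x]=(q+1)[C_x]+\sum_{y\sim x}[B_y],\label{eq:rel1}\\
u[C_x]=-[C_{ux}],\qquad u[B_y]=[B_{uy}]+q^{-1}\sum_{x\sim uy}[C_x].\label{eq:rel2}
\end{gather}
We may check this at a deep level. By looking at supports, each left side is a combination of the curves shown on the right. By weak approximation for $G'$, the group $\mathrm{GSp}_4(\A_f^q)$ is transitive on incident pairs in the prime-to-$q$ tower. So within each sum all the coefficients are equal.

In \eqref{eq:rel1}, applying $\pr_*$ shows that the first coefficient is $q+1$. Let $b$ be the second. Pairing with $c_1(\cL)$ and using \eqref{eq:push} gives
\[
q(1-q)=(q+1)-b(q^2+1),
\]
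so $b=1$.

For \eqref{eq:rel2}, note that on $Y^\circ$ the polarisation has rank one on Lie algebras. Its kernel and its image are line bundles, and they are exchanged by $u$. The exact sequence
\[
0\to\cQ\to\Lie(A/H)\to\cL^q\to0
\]
identifies their pullbacks with $\cQ$ and $\cL^q$. The degrees of $(\cQ,\cL^q)$ are $(-q,q)$ on $C_x$ and $(1,-q)$ on $B_y$. These two vectors are independent, and $u$ swaps the coordinates. Now \eqref{eq:rel2} follows from
\[
(q,-q)=-(-q,q),\qquad(-q,1)=(1,-q)+q^{-1}(q+1)(-q,q).
\]

\smallskip
\emph{Conclusion.} Put $M'=\bigoplus_yV_y$, with cycle class map $B$. Let $\delta:M'\to M$ and $\delta^*:M\to M'$ be summation over neighbours. By \eqref{eq:H4} and \eqref{eq:rel1},
\[
(q+1)C+B\delta^*=0\quad\text{on }M_\m .
\]
Conjugating by $u$ gives $-(q+1)C+B\delta^*+q^{-1}C\delta\delta^*=0$. Subtracting, we find
\[
C\circ\bigl(\delta\delta^*-2q(q+1)\bigr)=0\quad\text{on }M_\m .
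\]

It remains to show that the operator in brackets is invertible. Consider an automorphic representation of $G'$ contributing to $M_\m$. Its component at $q$ is a constituent of an unramified principal series, with normalised Frobenius eigenvalues $\pm\{z,z^{-1},q^{1/2},q^{-1/2}\}$. On the tree, $\delta\delta^*$ acts on its spherical vector by $q^{3/2}(z+z^{-1})+q^2+q$. So our operator acts by
\[
q^{3/2}\bigl(z+z^{-1}-q^{1/2}-q^{-1/2}\bigr).
\]
By Lemma \ref{lem:cap} and the transfer from $G'$ to $\mathrm{GSp}_4$ \cite{Is2,RW}, the local parameter at $q$ is that of a member of $\mathcal C$. Then \eqref{eq:evs} gives $z^2\equiv q^{\pm(j+1)}$, which is congruent to neither $q$ nor $q^{-1}$. So every eigenvalue of the operator is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Q}]
Let $W$ be the image of $H^3_c(Y_\eta,V)_\m$ in $H^3(Y_\eta,V)[1/l]$. It is a Galois stable lattice in cuspidal cohomology, and the cup product on it is non-degenerate.

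By Lemma \ref{lem:C}, the members of $\mathcal C$ have type IIa at $q$, so they have paramodular vectors \cite{RS}. By Lemmas \ref{lem:cap} and \ref{lem:C}, only forms of general type contribute to $W$, and each contributes its four-dimensional Galois representation (see \cite[\S 3]{vH}). So the semisimplification of $W[1/l]$ is a sum of $m\geq1$ representations $r_\Pi$ with $\Pi\in\mathcal C$, up to the twists mentioned above.

Let a generator of tame inertia act on $W$ as $1+\mathcal N$. By Lemma \ref{lem:C}, the rank of $\mathcal N$ is at least $m$. Since the model is regular, the Picard--Lefschetz formula gives $\mathcal N^2=0$ and, up to a unit,
\[
\langle\mathcal Na,b\rangle=\langle\beta a,\beta b\rangle\qquad(a,b\in W),
\]
where the pairing on $M_\m$ is perfect.

Let $\varpi$ be a uniformiser of $\cO_\lambda$, and suppose that $\mathcal Na\in\varpi W$. By Lemma \ref{lem:surj} we get $\beta a\in\varpi M_\m$, and then $\beta a=\varpi\beta a'$ for some $a'\in W$. Hence $\mathcal Na=\varpi\mathcal Na'$. So $\mathcal NW$ is saturated in $W$, and $\mathcal N$ has rank at least $m$ on $\bar W=W/\varpi W$.

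On the other hand, $\Fr_q\,\mathcal N=q\,\mathcal N\,\Fr_q$. By \eqref{eq:evs}, $\mathcal N$ kills every generalised eigenspace of $\Fr_q$ on $\bar W$ except the one for the eigenvalue $1$. That eigenspace has dimension $m$, and $\mathcal N$ maps it into the eigenspace for $q$.

Choose Galois submodules $W_1\subset W_2$ of $\bar W$ such that $W_2/W_1\cong\bar r_\pi$ and all constituents of $W_1$ are characters. As $\bar r_\pi$ is unramified at $q$, we have $\mathcal NW_2\subset W_1$. Now $W_2$ contains an eigenvector with eigenvalue $1$, while $q$ is not an eigenvalue on $W_1$. So $\mathcal N$ kills this eigenvector, and has rank less than $m$ on $\bar W$.

This is a contradiction. Hence some member of $\mathcal C$ is unramified at $q$.
\end{proof}

\subsection{Newforms}

\begin{proof}[Proof of Theorem \ref{thm:new}]
Let $\Pi$ be given by Theorem \ref{thm:Q}. One of $j$ and $j+2$ is divisible by $4$, so $p^4\not\equiv1$. The eigenvalues of inertia at $p$ on $r_\Pi$ have $l$-power order, and they are permuted by inversion and by the $p$-th power map. A non-trivial eigenvalue would therefore have an orbit of size $3$ under the latter map. This orbit and its inverse would give six eigenvalues, which is impossible. So inertia acts unipotently.

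The normalised Frobenius eigenvalues at $p$ are congruent to $p^{\pm(j+1)/2}$ and $p^{\pm(j+3)/2}$. By hypothesis none of them has square congruent to $p$. So the local parameter has no summand $\xi\boxtimes S_2$ or $\xi\boxtimes S_4$ with $\xi^2=1$. It is therefore unramified, or of the form
\[
(\chi\boxtimes S_2)\oplus(\chi^{-1}\boxtimes S_2)
\]
with $\chi$ unramified and $\chi^2\neq1$. The second case is type IIIa. In both cases $\Pi_p$ has vectors fixed by $\Gamma_0(p)$ \cite[Appendix A]{RS}.

Suppose that $\Pi$ has Yoshida type. A parameter of type IIIa is not a sum of two parameters for $\mathrm{PGL}_2$, so $\Pi$ has level one. As in Lemma \ref{lem:C}, we get a level one eigenform of weight $j+2$ with residual representation $1\oplus\bar\varepsilon^{j+1}$. By \cite{SD} this forces $l\mid B_{j+2}$, contrary to hypothesis. So $\Pi$ is of general type, and we may take $\Pi_\infty$ to be holomorphic. This gives the required Siegel eigenform.

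Finally, there are only finitely many cusp forms of level one and weight $(j,k)$. They are tempered, so none of them satisfies \eqref{eq:harder} as an equality for almost all $q$. Each therefore satisfies the congruence for only finitely many $\lambda$. For all other $\lambda$, the representation $\Pi_p$ has type IIIa.
\end{proof}

We expect (S) to be unnecessary over every totally real field. To remove it by the method above, one would need analogues of Lemma \ref{lem:surj} and of the monodromy argument for Hilbert--Siegel varieties.

\end{document}
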